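\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\C}{\mathcal{C}}

\title{Short Proofs for Temporal Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal clustering, a sequence of point sets must be covered by $k$ balls
of radius $r$ whose centers move at most $\delta$ from one set to the next. The
main theorem of Dey, Rossi, and Sidiropoulos gives three cubic-time algorithms
that trade these parameters against each other. We give a short proof of this
theorem, with the same ratios and running time. Two of the algorithms follow
from a single lemma about a perfect matching, with no network flows, and the
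third is a direct greedy argument.

We also replace the four satisfiability reductions behind their lower bounds by
one elementary reduction from \textsc{Hitting-Set}. It gives a stronger result:
in the plane, it is NP-hard to approximate $k$ within some logarithmic factor,
even when $r$ and $\delta$ may both be exceeded by polynomial factors.
\end{abstract}

\tableofcontents

\section{Introduction}
When a population is surveyed repeatedly, each survey yields a set of points,
and nothing identifies the points of one survey with those of the next.
Clustering the surveys separately may produce centers that jump erratically.
Dey, Rossi, and Sidiropoulos~\cite{DRS} introduced \emph{temporal clustering} to
rule this out by limiting how far a center may travel between surveys. They
found three approximation algorithms for the problem, along with lower bounds.
The purpose of this paper is to prove these results more simply.

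\paragraph*{Related work}
The only earlier proof of the main theorem that we know is the one
in~\cite{DRS}. It obtains two of the algorithms from minimum flows with lower
bounds~\cite{GT}, and the third from an exponentially large \textsc{Set-Cover}
instance. We keep three of its ideas: visiting a net in every level, which
extends the static method of~\cite{Gon,HS}; separating odd levels from even
ones; and running the greedy covering algorithm~\cite{Joh} by dynamic
programming. Matching each task to the next one served by the same vehicle is a
classical device of Dantzig and Fulkerson~\cite{DF,Ful}; see~\cite{NH} for its
use in path covers. Deng, Li, and Rabani~\cite{DLR} study a related
$k$-supplier problem, and approximate it for two time steps by a flow that links
clusters at one time to clusters at the other. In our lower bound, the use of
slowly moving points to pin down the centers comes from~\cite{DRS}. Covering
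problems have also been encoded along the time axis for dynamic facility
location~\cite{EMS}.

\subsection{Problem formulations}
We use the model of~\cite{DRS}. A \emph{temporal-sampling} $P$ of a metric space
$(X,d)$ consists of finite non-empty sets $P(1),\dots,P(t)\subseteq X$, called
\emph{levels}. Its \emph{size} is $n=\sum_i|P(i)|$. A \emph{trajectory} $\tau$
selects a point $\tau(i)\in P(i)$ from every level, and its \emph{steps} are the
pairs $(\tau(i),\tau(i+1))$. The \emph{displacement} of a set $\C$ of
trajectories is the greatest length of any of their steps. Writing
$\C(i)=\{\tau(i):\tau\in\C\}$, the \emph{radius} of $\C$ is
\[
  \rad_\infty(\C)=\max_{i\in[t]}\ \max_{p\in P(i)} d(p,\C(i)).
\]

\begin{definition}
A \emph{temporal $(k,r,\delta)$-clustering} of $P$ is a set of at most $k$
trajectories with radius at most $r$ and displacement at most $\delta$.
\end{definition}

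\begin{definition}
An \emph{$(\alpha,\beta,\gamma)$-approximation} takes $P,k,r,\delta$ as input.
It must output a temporal $(\alpha k,\beta r,\gamma\delta)$-clustering, or else
\emph{reject}. It may reject only if $P$ has no temporal
$(k,r,\delta)$-clustering.
\end{definition}

A ratio smaller than $1$, such as $\ln n$ for $n\le 2$, is read as $1$. The
\emph{median} and \emph{means} versions of the problem replace $\rad_\infty$ by
$\rad_1$ and $\rad_2$, where
$\rad_j(\C)=\max_i\sum_{p\in P(i)}d(p,\C(i))^j$.

\subsection{Our contribution}
\textbf{Algorithms.} Our main contribution is a short proof of the following
theorem, which is Theorem~1.4 of~\cite{DRS}.

\begin{theorem}\label{thm:main}
Let $\eps=r/\delta$. On temporal-samplings of size $n$, each of the following
can be achieved in $O(n^3)$ time:
\begin{enumerate}[ref={\thetheorem.\arabic*},topsep=2pt,itemsep=0pt]
\item a $(1,2,1+2\eps)$-approximation,\label{thm:one}
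\item a $(\ln n,1,1)$-approximation,\label{thm:log}
\item a $(2,2,1+\eps)$-approximation.\label{thm:two}
\end{enumerate}
\end{theorem}

The displacements in items 1 and 3 are $\delta+2r$ and $\delta+r$, and in this
form the theorem also holds for $\delta=0$.

For items 1 and 3, the proof in~\cite{DRS} builds two flow networks with split
vertices and lower bounds. It shows each to be feasible by deforming an optimal
solution, in the second case through an induction on a multiset of $2k$ paths.
It then computes a minimum flow and decomposes it. We replace all of this by
Lemma~\ref{lem:thread}. The point is to link the \emph{balls} around net points
by paths that obey the original bound $\delta$. An optimal solution is then a
perfect matching as it stands, and the error can be read off each step of the
output. Item 1 is one call to the lemma and item 3 is two calls. For item 2 the
algorithm is that of~\cite{DRS}, but we analyze it directly, without forming a
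\textsc{Set-Cover} instance. Section~\ref{sec:alg} contains the entire proof. It
assumes only graph search and the augmenting-path algorithm for bipartite
matching.

\medskip\noindent
\textbf{Lower bounds.} We also give a short proof of the companion hardness
results, in a stronger form.

\begin{theorem}\label{thm:hard}
The following hold, even if the guarantees are required only for large $n$.
\begin{enumerate}[ref={\thetheorem.\arabic*},topsep=2pt,itemsep=0pt]
\item For all fixed $a,b\ge0$ with $a+b<1$ there is a $c>0$ such that
$(c\ln n,n^a,n^b)$-approximation is NP-hard in the Euclidean plane. The same is
true of the median and means versions.\label{thm:plane}
\item For all fixed $\eta,\eta'>0$,
$((1-\eta)\ln n,2-\eta',\gamma)$-approximation is NP-hard in general metric
spaces, whatever the value of $\gamma$.\label{thm:static}
\end{enumerate}
\end{theorem}

Item 1 contains Theorems 1.5.1, 1.5.3, 1.7.1, and 1.7.2 of~\cite{DRS}. These
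concern either the ratios $(1,n^a,n^b)$, or certain constant ratios for $k$ and
$r$ together with $n^{1-\eta}$ for $\delta$. For the latter take $a=\eta/2$ and
$b=1-\eta$. They are proved there by four reductions from $3$-SAT and
MAX-$2$-SAT, which use rigidly moving gadgets and expanders. Item 2 is
Theorem~1.5.2 of~\cite{DRS}, and we include its standard proof for completeness.
We do not revisit the median algorithm (Theorem~1.6) of that paper.

\medskip\noindent
\textbf{Additional notation and preliminaries.}
Points in different levels are regarded as distinct, and a distance is evaluated
in unit time. We may assume $1\le k\le n$, since a clustering never needs more
than one trajectory per point. For $x\in P(i)$, the \emph{ball} of $x$ is
$B(x)=\{y\in P(i):d(x,y)\le r\}$.

Let $G$ be the directed graph with an edge from $x\in P(i)$ to $y\in P(i+1)$
whenever $d(x,y)\le\delta$. Add a source $s$ in level $0$, joined to all of
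$P(1)$, and a sink $s'$ in level $t+1$, joined from all of $P(t)$. Put
$B(s)=\{s\}$ and $B(s')=\{s'\}$. The trajectories of displacement at most
$\delta$ are the $s$--$s'$ paths of $G$. Hence a temporal
$(k,r,\delta)$-clustering is a set of at most $k$ such paths that together meet
every ball.

In each level, fix a \emph{net} $C(i)$: a maximal subset of $P(i)$ whose
pairwise distances exceed $2r$. The balls of the net points are disjoint, and
every point of $P(i)$ is within $2r$ of $C(i)$. The graph, the balls, and the
nets can all be computed in $O(n^2)$ time.

\section{Algorithms}\label{sec:alg}

\subsection{Exact cluster count: $(1,2,1+2\eps)$-approximation}
Any trajectories that pass through all the net points have radius at most $2r$.
We find such trajectories by matching each net point to its successor.

\medskip\noindent
\textbf{An auxiliary matching problem.}
For a set $N$ of net points, define a bipartite graph $H$. Its left side
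consists of $N$ and $k$ copies of $s$. Its right side consists of $N$ and $k$
copies of $s'$. A left vertex $u$ is adjacent to a right vertex $v$ if $u$ lies
in an earlier level than $v$ and $G$ has a path from $B(u)$ to $B(v)$.

\begin{lemma}\label{lem:thread}
Given a set $N$ of net points, in $O(n^3)$ time one can either correctly reject,
or find at most $k$ trajectories that together contain $N$ and whose steps
$(x,y)$ all satisfy
\begin{equation}\label{eq:step}
  d(x,y)\le\delta+r\cdot|\{x,y\}\cap N|.
\end{equation}
\end{lemma}

\begin{proof}
We look for a perfect matching in $H$, and reject if there is none.

\emph{A clustering gives a perfect matching.} Let $\tau_1,\dots,\tau_k$ be a
temporal $(k,r,\delta)$-clustering, with repetitions if needed. Assign each
$u\in N$ to one $\tau_j$ that meets $B(u)$. These balls are disjoint, so
$\tau_j$ receives at most one point from each level. List the points of $\tau_j$'s
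share in order of level, between the $j$-th copy of $s$ and the $j$-th copy of
$s'$. Consecutive entries are adjacent in $H$, as $\tau_j$ itself shows.
Matching each entry to the next, in all $k$ lists, gives a perfect matching.

\emph{A perfect matching gives the trajectories.} Draw an arrow $u\to v$ for
each matched pair. Arrows increase the level, and each point of $N$ has exactly
one arrow in and one arrow out. So the arrows form $k$ chains from $s$ to $s'$
that together contain $N$. Replace each arrow $u\to v$ by a path of $G$ from
$B(u)$ to $B(v)$, and move the two ends of that path to $u$ and $v$. Each chain
becomes a trajectory. Each of its steps is an edge of $G$ in which an end has
moved only if it now lies in $N$, and then by at most $r$. The triangle
inequality gives~\eqref{eq:step}.

\emph{Running time.} One search of $G$ from each $B(u)$ finds the edges of $H$
and the corresponding paths. The matching takes $O(n)$ augmenting-path searches
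in $H$. Altogether there are $O(n)$ searches, each taking $O(n^2)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Lemma~\ref{lem:thread} with $N=\bigcup_iC(i)$. Unless it rejects, we get
at most $k$ trajectories with radius at most $2r$ and displacement at most
$\delta+2r$.
\end{proof}

\subsection{Exact radius and movement: $(\ln n,1,1)$-approximation}
Instances with $n\le7$ are solved by exhaustive search, so let $n\ge8$.

\medskip\noindent
\textbf{Algorithm.} Initially all points are unmarked. While some point is
unmarked, perform the following round.
\begin{description}[topsep=2pt,itemsep=0pt]
\item[Step 1.] Give each point $x$ a weight equal to the number of unmarked
points in $B(x)$, and find a heaviest $s$--$s'$ path in $G$. Reject if no such
path has positive weight.
\item[Step 2.] Add this path to the output, and mark the balls of its points.
\end{description}
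At the end, reject if more than $k\ln n$ paths were chosen.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Any output is a temporal $(k\ln n,r,\delta)$-clustering. There are at most $n$
rounds. Each takes $O(n^2)$ time, since a heaviest path to every vertex can be
computed level by level.

Suppose that a temporal $(k,r,\delta)$-clustering exists. The weight of a path
is exactly the number of new points it would mark, and the paths of the
clustering would together mark everything. So each round marks at least a $1/k$
fraction of the unmarked points, and Step~1 never rejects. If there are $m$
rounds, then some point is unmarked after $m-1$ of them, so
\[
  1\le n(1-1/k)^{m-1}\le n\,e^{-(m-1)/(k-1/2)}.
\]
The second inequality is trivial for $k=1$. For $k\ge2$ it follows from
$\ln\frac{k}{k-1}=\int_{k-1}^k\frac{dx}{x}\ge\frac1{k-1/2}$, which holds by
convexity. As $\ln n\ge2$, we obtain $m\le1+(k-\frac12)\ln n\le k\ln n$. Thus
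the algorithm does not reject.
\end{proof}

\subsection{Relaxing all three parameters: $(2,2,1+\eps)$-approximation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Lemma~\ref{lem:thread} once with $N=\bigcup_{i\text{ odd}}C(i)$ and once
with $N=\bigcup_{i\text{ even}}C(i)$. Reject if either call does. Otherwise we
have at most $2k$ trajectories that contain every net point, so their radius is
at most $2r$. In each call a step has at most one end in $N$, so
by~\eqref{eq:step} the displacement is at most $\delta+r$.
\end{proof}

\section{Inapproximability}
An instance of \textsc{Hitting-Set} consists of elements $1,\dots,p$ and
non-empty sets $S_1,\dots,S_q\subseteq[p]$, where $q\ge1$. The goal is a smallest
set of elements that meets every $S_i$. Write $m=p+q$, which is at most the size
of the instance, and let $h$ be the optimum. Exchanging elements with sets turns
the problem into \textsc{Set-Cover}, so we have the following.

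\begin{theorem}[Dinur and Steurer~\cite{DS}]\label{thm:DS}
For every fixed $\eta>0$, it is NP-hard to approximate \textsc{Hitting-Set}
within a factor of $(1-\eta)\ln m$.
\end{theorem}

Instances with bounded $m$ can be solved exactly, so we assume that $m$ is
large. Both constructions below have $n\ge m$.

\subsection{Inapproximability in the Euclidean plane}
\textbf{Construction.}
Fix positive integers $g$ and $L$. There are $p+1$ tokens, and token
$j\in\{0,\dots,p\}$ starts at $(0,jg)$. For $i=1,\dots,q$ in turn, the tokens of
$S_i$ move right together, one unit at a time, until they reach the line $x=L$.
They then return in the same way. All other tokens stay still; in particular,
token $0$ never moves. The levels of $P$ are the successive positions of the
tokens, so
\[
  n=(p+1)(2Lq+1)\le 2Lm^2 .
\]

\begin{lemma}\label{lem:tokens}
The sampling $P$ has a temporal $(h+1,mg,1)$-clustering. Conversely, from any
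set $\C$ of trajectories with radius less than $L$ and displacement less than
$g$, one can read off a hitting set of size at most $|\C|$.
\end{lemma}

\begin{proof}
Follow token $0$ and the tokens of an optimal hitting set. At every level, the
resting tokens lie on a vertical segment of length $mg$, and so do the moving
tokens. Each of the two groups contains a token that we follow. This proves the
first claim.

Distinct tokens travel on horizontal lines at least $g$ apart, so every
trajectory of $\C$ follows a single token. When the tokens of $S_i$ reach $x=L$,
all other tokens are on $x=0$. Since the radius is less than $L$, some
trajectory follows a token of $S_i$. Hence the nonzero tokens followed by $\C$
form a hitting set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix an integer $D\ge7/(1-a-b)$, and let $A=\lfloor aD\rfloor+1$ and
$A'=\lfloor bD\rfloor+1$. Take
\[
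  \delta=1,\qquad g=m^{A'},\qquad r=m^2g,\qquad L=m^Ar .
\]
Then $n\le m^{A+A'+5}\le m^D$. So $P$ has polynomial size, $n^ar<L$, and
$n^b\delta<g$.

Let $c=1/(4D)$, and run a $(c\ln n,n^a,n^b)$-approximation on $P$ for
$k=1,\dots,m$. By Lemma~\ref{lem:tokens}, every output yields a hitting set, and
the run with $k=h+1$ does not reject. The hitting set from that run has size at
most $c(h+1)\ln n\le\frac12h\ln m$. By Theorem~\ref{thm:DS}, the approximation
is NP-hard.

Each level has at most $m$ points, so
$\rad_\infty^{\,j}\le\rad_j\le m\cdot\rad_\infty^{\,j}$ for $j=1,2$. The
clustering of Lemma~\ref{lem:tokens} therefore has $\rad_j\le r^j$, while
$\rad_j\le n^ar^j$ forces $\rad_\infty<L$. The same reduction, with cost bound
$r^j$, thus applies to the median and means versions.
\end{proof}

\subsection{Inapproximability with a single level}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
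Form one level whose $n=m$ points are the elements and the sets. Put distance
$1$ between any two elements, and between a set and each of its members. Put
distance $2$ between all other pairs. A hitting set is a clustering of radius at
most $1$. Conversely, in a clustering of radius less than $2$, every set either
is a center or has a member that is a center. Replacing each center that is a
set by one of its members gives a hitting set that is no larger. Running the
approximation with $r=1$ and $k=1,\dots,m$ therefore finds a hitting set of size
at most $(1-\eta)h\ln m$, and Theorem~\ref{thm:DS} applies.
\end{proof}

\section{Conclusion}
Our proof of Theorem~\ref{thm:main} rests on bipartite matching and greedy
covering, and the theorem itself contains both of the problems they solve. With
two levels of $k$ points each, distances in $\{1,2\}$, $r=0$, and $\delta=1$,
item~1 decides whether an arbitrary balanced bipartite graph has a perfect
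matching. With one level, item~2 approximates minimum dominating sets within
$\ln n$. We do not know whether items~1 and~3 can be combined into a
polynomial-time $(1,2,1+\eps)$-approximation.

\end{document}
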